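\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=1.1cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\IB}{\mathrm{IB}}
\newcommand{\Ric}{\mathrm{Ric}}
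\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Heat flow regularity, non-explosion, and spectral bounds\\ on Riemannian manifolds\\ with an integrated Bochner inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete Riemannian $n$-manifold on which the $L^2$-Calder\'on--Zygmund inequality
\[
\|\Hess f\|_{L^2}^2\le A\,\|\Delta f\|_{L^2}^2+L^2\,\|f\|_{L^2}^2
\]
holds with $A\le (n+3)/(n-1)$ is stochastically complete, and that this fails for every larger $A$. No pointwise curvature bound and no volume bound is assumed. Strictly below the threshold we obtain an integrated Li--Yau inequality, Gaussian exit time estimates, the Feller property, analyticity of the heat flow on $L^1$, and versions of the theorems of Myers, Cheng and Gromov. Among closed manifolds with nonamenable fundamental group, only hyperbolic ones have a universal cover satisfying the inequality with $A=(n+3)/(n-1)$ and $L=0$.

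The same proof treats spectral Ricci bounds $-\gamma\Delta+\Ric\ge -K$, which are weaker than Kato bounds, for $\gamma<\min\{n,4\}/(n-1)$. This range is optimal if $n\ge4$. For $\gamma=1$, such a bound implies stochastic completeness if and only if $n\le 5$.
\end{abstract}

\tableofcontents

\section{Main results}

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\ge2$, with distance $\mathsf d$, volume measure $\m$ and open balls $\Ball_r(x)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$. Let $\Pt_t:=\e^{t\Delta/2}$ be the heat flow, $\p_t(x,y)$ its kernel, and $X^x$ Brownian motion started at $x$. The first exit time of $X^x$ from $\Ball_r(x)$ is denoted by $\tau^x_r$.

Braun and G\"uneysu \cite{BG} proved that $M$ is stochastically complete if $\Ric\ge k$ for a continuous function $k$ whose negative part $k^-$ is exponentially integrable along Brownian paths, uniformly in the starting point. This holds if $k^-$ is in the Kato class. Conditions of this type are $L^\infty$-bounds on a Schr\"odinger semigroup, and they see the Ricci tensor only through its lowest eigenvalue. The purpose of this paper is to show that a single $L^2$-inequality already controls the heat flow, and to find the exact constant at which this control is lost.

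\begin{definition}
Let $\alpha,L\ge0$, $K\in\R$ and $0\le\gamma<n/(n-1)$. We say that $M$ satisfies the \emph{integrated Bochner inequality} $\IB(\alpha,\gamma,K,L)$ if for every $f\in C_{\rm c}^\infty(M)$,
\begin{equation}\label{IB}
\int_M\Ric(\nabla f,\nabla f)\dd\m\ge-\alpha\,\|\Delta f\|^2-\gamma\,\big\|\nabla|\nabla f|\big\|^2-K\,\|\nabla f\|^2-L^2\,\|f\|^2 .
\end{equation}
In this case we set
\[
\delta:=\frac4{n-1}-\alpha-\gamma,\qquad \Lambda:=K^++L .
\]
\end{definition}

The restriction $\gamma<n/(n-1)$ is automatic if $n\ge4$ and $\delta>0$, or if $n\ge5$ and $\delta\ge0$. Throughout, $c$ and $C$ denote positive constants which depend only on $n$, $\alpha$ and $\gamma$ and may change from line to line.

Two special cases are of main interest. By Bochner's formula, the left-hand side of \eqref{IB} equals $\|\Delta f\|^2-\|\Hess f\|^2$. Hence for $A\ge 1$, the \emph{Calder\'on--Zygmund inequality}
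\begin{equation}\label{CZ}
\|\Hess f\|^2\le A\,\|\Delta f\|^2+L^2\,\|f\|^2\quad\text{for every }f\in C^\infty_{\rm c}(M)
\end{equation}
is $\IB(A-1,0,0,L)$, and then $\delta=(n+3)/(n-1)-A$. Second, consider the \emph{spectral Ricci bound}
\begin{equation}\label{Spec}
\Ric\ge k,\qquad \gamma\,\|\nabla\phi\|^2+\int_Mk\,\phi^2\dd\m\ge-K\,\|\phi\|^2\quad\text{for every }\phi\in C^\infty_{\rm c}(M),
\end{equation}
where $k$ is continuous. It extends to compactly supported Lipschitz functions, and the choice $\phi=|\nabla f|$ gives $\IB(0,\gamma,K,0)$.

The hypothesis of \cite{BG} implies \eqref{Spec} with $\gamma=1$ and some $K$, since a symmetric Feynman--Kac semigroup which is bounded on $L^\infty$ is bounded on $L^2$. If $k^-$ is in the Kato class, \eqref{Spec} holds for every $\gamma>0$ with some $K$. Unlike the Kato class, \eqref{Spec} also admits potentials of Hardy type.

\subsection{Consequences for the heat flow}

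\begin{theorem}\label{T:SC}
If $M$ satisfies $\IB(\alpha,\gamma,K,L)$ with $\delta\ge0$, then $M$ is stochastically complete.
\end{theorem}

For $\delta>0$ there are uniform estimates, which are scale invariant if $\Lambda=0$. They involve the \emph{Fisher information} and the \emph{entropy} of the heat kernel,
\[
I_t(x):=\int_M\frac{|\nabla \p_t(x,\cdot)|^2}{\p_t(x,\cdot)}\dd\m,\qquad H_t(x):=-\int_M\p_t(x,\cdot)\log\p_t(x,\cdot)\dd\m .
\]

\begin{theorem}\label{T:Main}
Assume $\IB(\alpha,\gamma,K,L)$ with $\delta>0$. Then the following hold for every $x\in M$ and $t>0$.
\begin{enumerate}
\item We have the \emph{integrated Li--Yau inequality}
\[
I_t(x)\le C\,\Big(\frac1t+\Lambda\Big).
\]
Moreover, $u:=\p_t(x,\cdot)$ satisfies
\[
\int_M\frac{(\Delta u)^2}{u}\dd\m\le \frac Ct\,\Big(\frac1t+\Lambda\Big),\qquad
\int_M\Big(\frac{|\Hess u|^2}{u}+\frac{|\nabla u|^4}{u^3}\Big)\dd\m\le C\,\Big(\frac1t+\Lambda\Big)^2 .
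\]
\item For every bounded function $\psi$, Borel or Lipschitz respectively,
\[
\|\Delta\Pt_t\psi\|_{L^\infty}\le C\,\Big(\frac1t+\Lambda\Big)\|\psi\|_{L^\infty},\qquad
\|\Delta\Pt_t\psi\|_{L^\infty}\le C\,\Big(\frac1t+\Lambda\Big)^{1/2}\Lip(\psi).
\]
In particular, by duality, the heat semigroup is analytic on $L^1(M)$.
\item For every $r>0$, we have the \emph{Gaussian exit time estimate}
\[
\PP[\tau_r^x\le t]\le\exp\Big(1+\Lambda t-\frac{r^2}{Ct}\Big).
\]
In particular, $M$ has the \emph{Feller property}: $\Pt_t$ preserves the space of continuous functions vanishing at infinity.
\item The entropy $H_t(x)$ is finite, and for $0<s<t$,
\[
H_t(x)-H_s(x)\le C\log(t/s)+C\Lambda\,(t-s).
\]
Consequently $\p_{2t}(x,x)\ge \e^{-H_1(x)}\,t^{-C}\,\e^{-C\Lambda t}$ for $t\ge1$.
\end{enumerate}
\end{theorem}

Whenever $\delta<0$, Example \ref{E:Sharp} satisfies \eqref{IB} with $K<0$ and $L=0$, but is neither stochastically complete nor Feller. This gives the following sharp statements.

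\begin{corollary}\label{C:Sharp}
\begin{enumerate}
\item In each dimension $n\ge2$, the inequality \eqref{CZ} implies stochastic completeness if and only if $A\le(n+3)/(n-1)$.
\item The condition that $\Ric\ge k$ for a continuous $k$ such that $-\Delta+k$ is bounded from below in $L^2(M)$ implies stochastic completeness if and only if $n\le5$. For $n\le4$ it implies all conclusions of Theorem \ref{T:Main}.
\end{enumerate}
\end{corollary}

Theorem \ref{T:Main} also applies to complete two-sided stable minimal hypersurfaces of dimension $n\le5$ in any manifold with sectional curvature at least $-1$. Indeed, the Gauss equation and the stability inequality yield \eqref{Spec} with $\gamma=(n-1)/n$ and $K=2(n-1)$.

We now compare these results with earlier work.

Under constant lower Ricci bounds, stochastic completeness and the Feller property are due to Yau \cite{Yau}. For $\Ric\ge0$, the bound $I_t\le n/t$ is the integral of the Li--Yau inequality \cite{LY}, see also \cite{Ni}. The non-explosion criterion of \cite{BG} builds on \cite{Bakry,Li}. Li--Yau inequalities under Kato bounds were found in \cite{Rose,Carron}, and a bound on the Fisher information under $L^p$-Ricci bounds and noncollapsing is given in \cite{FLZ}. Carron, Mondello and Tewodrose \cite{CMT} showed that a Kato constant below $1/(n-2)$ makes $M$ bi-Lipschitz to an $\mathrm{RCD}$ space. This yields pointwise heat kernel bounds, under a hypothesis much stronger than ours. The Feller property was left open in \cite{BG}. Theorem \ref{T:Main} gives it under their exponential integrability condition if $n\le4$, and under their Kato condition for all $n$; the latter case is also accessible through \cite{CMT}.

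Under \eqref{Spec} with $K=0$ and $\gamma<1/(n-2)$, a time change produces nonnegative Bakry--\'Emery curvature \cite{CMR,Carron26}. That time change is in general unbounded, so it preserves harmonic functions but not the heat flow. Gradient estimates for the Green kernel under spectral bounds are proved in \cite{CCMMR}. The number $4/(n-1)$ is known as the threshold of the spectral splitting theorem \cite{APX,CMMR}. We know of no earlier version of Theorems \ref{T:SC} and \ref{T:Main} under \eqref{Spec} alone. Inequality \eqref{CZ} was studied by G\"uneysu and Pigola \cite{GP} as a \emph{consequence} of curvature bounds. That its constant in turn controls the geometry appears to be new.

Under \eqref{IB} there is no Schr\"odinger semigroup and no positive supersolution to work with. Our proof instead couples two inequalities. The first is static: \eqref{IB}, applied to $\sqrt u$, bounds the Fisher information of a density $u$ in terms of $\int(\Delta u)^2/u$. The second is dynamic and involves no curvature: along the heat flow, $\int(\Delta u)^2/u$ decays at a rate controlled by the Fisher information. The integration by parts in the first step is familiar from fourth order diffusion equations \cite{Bernis,GST}. A different nonlocal curvature condition is used in \cite{DEL} for Sobolev inequalities on compact manifolds.

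\subsection{Consequences for spectrum and geometry}

Let $\lambda_0$ denote the bottom of the spectrum of $-\Delta$.

\begin{theorem}\label{T:Cheng}
Assume $\IB(\alpha,\gamma,K,0)$.
\begin{enumerate}
\item If $\delta>0$, then $\displaystyle 4\lambda_0\le\limsup_{t\to\infty}\,\sup_{x\in M}I_t(x)\le 4K^+/\delta$.
\item Let $\delta\ge0$, and let $M$ be the universal cover of a closed manifold. If $\lambda_0>0$ and $K\le\delta\lambda_0$, then $M$ has constant negative curvature.
\end{enumerate}
\end{theorem}

Both parts are sharp. On hyperbolic space we have $\Ric=-(n-1)$ and $\lambda_0=(n-1)^2/4$, and both $\|\Delta f\|^2$ and $\|\nabla|\nabla f|\|^2$ are at least $\lambda_0\|\nabla f\|^2$. Thus $\IB(\alpha,\gamma,\delta\lambda_0,0)$ holds. On the universal cover of a closed manifold, $\lambda_0>0$ exactly if the fundamental group is nonamenable \cite{Brooks}. Taking $\gamma=\delta=K=0$ we obtain a scale invariant characterization of hyperbolic manifolds.

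\begin{corollary}
On the universal cover of a closed $n$-manifold with nonamenable fundamental group, the best constant in $\|\Hess f\|^2\le A\,\|\Delta f\|^2$ is at least $(n+3)/(n-1)$. Equality holds if and only if the curvature is constant and negative.
\end{corollary}

Our last result says that a sufficiently large spectral gap forces compactness.

\begin{theorem}\label{T:Gap}
Assume $\IB(\alpha,\gamma,K,L)$ with $\delta>0$. There exist $C_0\ge1$ and $\nu>2$, depending only on $n$, $\alpha$ and $\gamma$, with the following property. Suppose that the spectrum of $-\Delta$ lies in $\{0\}\cup[\lambda,\infty)$, where $\lambda>0$ and $\lambda\ge C_0\Lambda$. Then $M$ is compact, $\diam M\le C\lambda^{-1/2}$, and
\[
\frac{\m[\Ball_r(x)]}{\m[M]}\ge c\,(\lambda r^2)^{\nu/2},\qquad
\p_t(x,y)\le\frac{C\,(\lambda t)^{-\nu/2}}{\m[M]},\qquad
\lambda_j\ge c\,\lambda\, j^{2/\nu}
\]
for all $x,y\in M$, $r^2,t\in(0,1/\lambda]$ and $j\ge1$, where $\lambda_j$ is the $j$-th nonzero eigenvalue of $-\Delta$. If $K<0$ and $L=0$, the spectral assumption holds automatically with $\lambda=c\,|K|$.
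\end{theorem}

The last sentence is a Myers theorem. By Gromov's criterion, the volume bound shows that the closed $n$-manifolds with $\lambda_1\ge1$ and $\|\Hess f\|^2\le A\|\Delta f\|^2$, for a fixed $A<(n+3)/(n-1)$, form a Gromov--Hausdorff precompact class.

For $\alpha=\gamma=0$, the bound on $\lambda_0$ in Theorem \ref{T:Cheng} is due to Cheng \cite{Cheng} and the rigidity to X.~Wang \cite{Wang}, whose strategy of producing an extremal positive harmonic function we follow. Under \eqref{Spec} with $K<0$, the diameter bound is known from a second variation argument in a conformal metric, see \cite{SY,AX}.

\subsection{Scope of the results}

Theorem \ref{T:Main} fails for $\delta=0$, since hyperbolic space then satisfies \eqref{IB} with $\Lambda=0$. Its integral estimates cannot be upgraded to a pointwise Li--Yau inequality: Example \ref{E:Harm} has $\delta>0$ and $\Lambda=0$, but carries nonconstant bounded harmonic functions.

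We do not decide whether the Feller property holds for $\delta=0$. The range $n/(n-1)\le\gamma\le4/(n-1)$, which is nonempty only for $n\le4$, is not covered. Finally, our hypothesis depends on the dimension, so for $n\ge6$ Theorem \ref{T:SC} contains the Kato case of the criterion in \cite{BG}, but not its general form.

\section{Preliminaries}

We refer to \cite{Grig,Str} for the following standard facts.

\paragraph*{The Laplacian} By completeness, there are cutoff functions $\psi_j\in C_{\rm c}^\infty(M;[0,1])$ which eventually equal $1$ on every compact set and satisfy $\|\nabla\psi_j\|_{L^\infty}\to0$. They yield \emph{Gaffney's theorem} \cite{Gaf}: $\int_M\Div Y\dd\m=0$ for every locally Lipschitz vector field $Y$ with $|Y|,\Div Y\in L^1(M)$. Moreover, $\Delta$ is essentially self-adjoint on $C^\infty_{\rm c}(M)$. Its domain $D(\Delta)$ consists of all $f\in L^2(M)$ with $\Delta f\in L^2(M)$, and $(\Delta f,h)=-(\nabla f,\nabla h)$ for $f\in D(\Delta)$ and $h\in W^{1,2}(M)$.

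\paragraph*{The heat kernel} We call $u$ \emph{admissible} if it is smooth, bounded and nonnegative, $u\in D(\Delta)$ and $\int_Mu\dd\m\le1$. Let $u_0\in C_{\rm c}^\infty(M)$ be a probability density. Then $u_t:=\Pt_tu_0$ is admissible. Since $\partial_t^ju_t=\Pt_t(\Delta/2)^ju_0$, the curve $t\mapsto u_t$ is smooth on $[0,\infty)$ both in $D(\Delta)$ and in $L^\infty(M)$. The local parabolic Harnack inequality \cite{Moser}, applied in the first space variable of the heat kernel, gives
\begin{equation}\label{Dom}
\p_t(x,\cdot)\le b\,u_{t+1}\quad\text{on }M
\end{equation}
for a finite constant $b=b(x,t,u_0)$. In particular, $\p_t(x,\cdot)$ is bounded, hence admissible.

\paragraph*{The Hessian} Given a smooth function $f$, we fix a Borel unit vector field $e$ with $\nabla f=|\nabla f|\,e$, and we identify vectors with covectors. Then $\nabla|\nabla f|=\Hess f(e,\cdot)$ a.e., because $\nabla|\nabla f|$ and $\Hess f$ both vanish a.e.~on $\{\nabla f=0\}$.

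A traceless symmetric $2$-tensor $S$ satisfies $|S(e,\cdot)|^2\le\frac{n-1}n|S|^2$. Since $\gamma<n/(n-1)$, Young's inequality gives, for every symmetric $S$,
\begin{equation}\label{Kato}
|S|^2-\gamma\,|S(e,\cdot)|^2\ge c\,|S|^2-C\,(\tr S)^2 .
\end{equation}

\begin{lemma}\label{L:Ext}
Assume $\IB(\alpha,\gamma,K,L)$. Then every smooth $f\in D(\Delta)$ satisfies
\begin{align}
c\,\|\Hess f\|^2&\le C\,\|\Delta f\|^2+K\,\|\nabla f\|^2+L^2\,\|f\|^2,\label{H1}\\
\|\Hess f\|^2-\gamma\,\|\Hess f(e,\cdot)\|^2&\le(1+\alpha)\,\|\Delta f\|^2+K\,\|\nabla f\|^2+L^2\,\|f\|^2.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
For $f\in C_{\rm c}^\infty(M)$, \eqref{H2} is \eqref{IB} rewritten by Bochner's formula, and \eqref{H1} follows from it and \eqref{Kato}. In general, choose $f_j\in C^\infty_{\rm c}(M)$ converging to $f$ in the graph norm of $\Delta$. By \eqref{H1} for $f_i-f_j$, we have $\Hess f_j\to\Hess f$ in $L^2$. Along a subsequence, gradients and Hessians converge a.e., and the Hessians have a common majorant in $L^2$. Then $\nabla|\nabla f_j|\to\nabla|\nabla f|$ a.e. This is clear where $\nabla f\ne0$, and on $\{\nabla f=0\}$ it follows from $|\nabla|\nabla f_j||\le|\Hess f_j|\to0$ a.e. By dominated convergence, both inequalities pass to the limit.
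\end{proof}

\section{Proof of Theorem \ref{T:SC} and Theorem \ref{T:Main}}

In this section and the next, $M$ satisfies $\IB(\alpha,\gamma,K,L)$.

\subsection{A static and a dynamic inequality}

Given an admissible $u$ and $\eps>0$, we put
\begin{equation}\label{Def}
\begin{gathered}
f:=\sqrt{u+\eps},\qquad q:=\frac{|\nabla f|^2}f=\frac{|\nabla u|^2}{4f^3},\qquad z:=\frac{\Delta u}{2f},\\
E:=\Hess f-q\,\Big[e\otimes e-\frac2{n-1}\,(g-e\otimes e)\Big].
\end{gathered}
\end{equation}
Then $\Delta f=z-q$ and $\tr E=z$. The tensor $E$ is modeled on hyperbolic space, where it vanishes if $u$ is a Poisson kernel and $\eps=0$. Adding $\eps$ makes all integrals below finite and creates no error term. This is why no information on volume growth is needed.

\begin{proposition}\label{P:Static}
Let $\beta:=(n+1)/(n-1)-\gamma-2\delta$. For every admissible $u$ and $\eps>0$, the quantities $q$, $z$ and $E$ are square integrable, and
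\begin{gather}
\delta\,\|q\|^2+\beta\,(q,z)+c\,\|E\|^2\le C\,\|z\|^2+K\,\|\nabla f\|^2+L^2,\label{Key}\\
\|\nabla f\|^2\le\|q\|+\tfrac12\|z\|.\label{Interp}
\end{gather}
If $\delta>0$, then
\begin{equation}\label{Coerc}
\|\nabla f\|^2+\|q\|+\|E\|\le C\,(\|z\|+\Lambda).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{Integrability.} By Lemma \ref{L:Ext}, $\Hess u$ is square integrable. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
\int_M\psi_j^4\,|\nabla u|^4\dd\m&=-\int_Mu\,\Div\big(\psi_j^4\,|\nabla u|^2\,\nabla u\big)\dd\m\\
&\le C\,\|u\|_{L^\infty}\Big(\int_M\psi_j^4\,|\nabla u|^4\dd\m\Big)^{1/2}\big(\|\Hess u\|+\|\nabla\psi_j\|_{L^\infty}\|\nabla u\|\big).
\end{align*}
Hence $|\nabla u|\in L^4(M)$. As $f\ge\sqrt\eps$, we get $q,z,|\nabla f|\in L^2(M)$. Since $(f-\sqrt\eps)^2\le u$ and $\Delta f=z-q$, the function $f-\sqrt\eps$ belongs to $D(\Delta)$ and has norm at most $1$. Lemma \ref{L:Ext} shows that $\Hess f$ and $E$ are square integrable, and that
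\begin{equation}\label{Applied}
\|\Hess f\|^2-\gamma\,\|\Hess f(e,\cdot)\|^2\le(1+\alpha)\,\|z-q\|^2+K\,\|\nabla f\|^2+L^2 .
\end{equation}

\textbf{Step 2.} \textit{Proof of \eqref{Key}.} Let $w:=E(e,e)=\Hess f(e,e)-q$. Then
\[
\Div(q\,\nabla f)=q\,\Delta f+2q\Hess f(e,e)-q^2=q\,(z+2w).
\]
Both the vector field and its divergence are integrable, so Gaffney's theorem yields
\begin{equation}\label{Bernis}
(q,w)=-\tfrac12\,(q,z).
\end{equation}
By the definition of $E$ and since $\tr E=z$,
\begin{align*}
|\Hess f|^2&=|E|^2+2qw-\frac4{n-1}\,q\,(z-w)+\Big(1+\frac4{n-1}\Big)q^2,\\
|\Hess f(e,\cdot)|^2&=|E(e,\cdot)|^2+2qw+q^2 .
\end{align*}
In view of \eqref{Bernis}, the left-hand side of \eqref{Applied} therefore equals
\[
\|E\|^2-\gamma\,\|E(e,\cdot)\|^2+\Big(1-\gamma+\frac4{n-1}\Big)\|q\|^2-\Big(1-\gamma+\frac6{n-1}\Big)(q,z).
\]
The first two terms together are at least $c\|E\|^2-C\|z\|^2$ by \eqref{Kato}. We expand $\|z-q\|^2$ in \eqref{Applied} and move the terms containing $q$ to the left. The coefficient of $\|q\|^2$ becomes $\delta$, and that of $(q,z)$ becomes $1+2\alpha+\gamma-6/(n-1)=\beta$. This proves \eqref{Key}.

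\textbf{Step 3.} \textit{Proof of \eqref{Interp} and \eqref{Coerc}.} The function $u/f^2$ belongs to $W^{1,2}(M)$ and has gradient $\eps\,\nabla u/f^4$. Hence
\[
\eps\int_M\frac qf\dd\m=\tfrac14\,\big(\nabla u,\nabla(u/f^2)\big)=-\tfrac12\,(z,u/f).
\]
Since $|\nabla f|^2=q\,(u+\eps)/f$, we obtain $\|\nabla f\|^2=(q-z/2,\,u/f)$. Now \eqref{Interp} follows from $(u/f)^2\le u$. Inserting it into \eqref{Key} gives
\begin{equation}\label{Key2}
\delta\,\|q\|^2+c\,\|E\|^2\le C\,\|z\|\,(\|q\|+\|z\|)+K^+\big(\|q\|+\tfrac12\|z\|\big)+L^2 .
\end{equation}
If $\delta>0$, Young's inequality and \eqref{Interp} yield \eqref{Coerc}.
\end{proof}

\begin{lemma}\label{L:Dyn}
Let $u_0\in C^\infty_{\rm c}(M)$ be a probability density and let $\eps>0$. Define $f_t$, $q_t$ and $z_t$ by \eqref{Def} for $u_t:=\Pt_tu_0$. Then $F(t):=\|\nabla f_t\|^2$ and $Z(t):=\|z_t\|^2$ are continuously differentiable on $[0,\infty)$, and
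\[
F'=(q,z)-Z,\qquad Z'\le0,\qquad Z^2\le -Z'\,F .
\]
\end{lemma}

\begin{proof}
Write $\dot u=\Delta u/2$ and $h:=\dot u/f^2=z/f$, so that
\[
F=\frac14\int_M\frac{|\nabla u|^2}{u+\eps}\dd\m,\qquad Z=\int_M\frac{\dot u^2}{u+\eps}\dd\m,\qquad \nabla\dot u=f^2\,\nabla h+h\,\nabla u .
\]
The curve $t\mapsto u_t$ is smooth in $D(\Delta)$ and in $L^\infty(M)$. Thus $h\in W^{1,2}(M)\cap L^\infty(M)$, and we may differentiate under the integrals and integrate by parts. First,
\begin{equation}\label{Zid}
Z=(h,\dot u)=-\tfrac12\,(\nabla h,\nabla u)=-(f\,\nabla h,\nabla f).
\end{equation}
Next,
\[
Z'=(h,\Delta\dot u)-\tfrac12\,(h^2,\Delta u)=-(\nabla h,\nabla\dot u-h\,\nabla u)=-\|f\,\nabla h\|^2 .
\]
With the Cauchy--Schwarz inequality in \eqref{Zid}, this proves the last two claims. Finally,
\[
F'=\frac14\int_M\frac{2\,\langle\nabla u,\nabla\dot u\rangle-h\,|\nabla u|^2}{f^2}\dd\m=\tfrac12\,(\nabla h,\nabla u)+\int_Mh\,|\nabla f|^2\dd\m=-Z+(q,z).\qedhere
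\]
\end{proof}

\subsection{Stochastic completeness}\label{S:SC}

\begin{proof}[Proof of Theorem \ref{T:SC}]
Increasing $\alpha$, we may assume $\delta=0$. Then $\beta>1/(n-1)$, so that \eqref{Key} is an upper bound for $(q,z)$. Let $u_0=\phi^4$ be a probability density with $\phi\in C^\infty_{\rm c}(M)$. Independently of $\eps$,
\[
F(0)\le4\,\|\phi\,\nabla\phi\|^2,\qquad Z(0)\le\big\|2\phi\,\Delta\phi+6\,|\nabla\phi|^2\big\|^2 .
\]
By Lemma \ref{L:Dyn} and \eqref{Key},
\[
F'\le(q,z)\le C\,\big(Z(0)+K^+F+L^2\big).
\]
By Gronwall's inequality, $F$ is bounded on every interval $[0,T]$, uniformly in $\eps$. So is $Z$, being nonincreasing. Letting $\eps\downarrow0$, we obtain
\begin{equation}\label{LocBd}
\sup_{t\in(0,T]}\int_M\frac{|\nabla u_t|^2+(\Delta u_t)^2}{u_t}\dd\m<\infty .
\end{equation}
Since $\int_M u_t\dd\m\le1$, the $L^1$-norms of $\nabla u_t$ and $\Delta u_t$ are bounded on $(0,T]$. Gaffney's theorem gives $\int_M\Delta u_t\dd\m=0$. By Fubini's theorem and the symmetry of the heat kernel,
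\[
\int_M\phi^4\,\Pt_T1\dd\m=\int_Mu_T\dd\m=\int_M\phi^4\dd\m .
\]
As $\Pt_T1\le1$ is continuous and $\phi$ was arbitrary, $\Pt_T1=1$.
\end{proof}

\subsection{Heat kernel estimates}

For the rest of this section, let $\delta>0$.

\begin{proof}[Proof of \textnormal{(i)} in Theorem \ref{T:Main}]
Let $u_0\in C_{\rm c}^\infty(M)$ be any probability density. Lemma \ref{L:Dyn} and \eqref{Coerc} combine to the closed differential inequality
\[
Z^2\le-C\,Z'\,\big(Z^{1/2}+\Lambda\big).
\]
If $Z(t)>0$, then $Z>0$ on $[0,t]$. Dividing by $Z^2$ and integrating over $[0,t]$, we find $t\le C\,(Z(t)^{-1/2}+\Lambda\,Z(t)^{-1})$. Hence in any case
\[
Z(t)\le\frac Ct\,\Big(\frac1t+\Lambda\Big),
\]
and \eqref{Coerc} gives $\|\nabla f_t\|^2+\|q_t\|+\|E_t\|\le C\,(1/t+\Lambda)$. Moreover, $\Hess u=2f\Hess f+2\,\nabla f\otimes\nabla f$, whence $|\Hess u|/f\le C\,(|E|+q)$. Letting $\eps\downarrow0$, monotone convergence yields all estimates in (i) with $u_t$ in place of $\p_t(x,\cdot)$.

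The constants do not depend on $u_0$. If the support of $u_0$ shrinks to $x$, then $u_t\to\p_t(x,\cdot)$ pointwise together with all derivatives, because the heat kernel is smooth. Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of \textnormal{(ii)} in Theorem \ref{T:Main}]
By (i) and the Cauchy--Schwarz inequality,
\[
\|\nabla\p_r(x,\cdot)\|_{L^1}\le C\,(1/r+\Lambda)^{1/2},\qquad\|\Delta\p_r(x,\cdot)\|_{L^1}\le C\,(1/r+\Lambda).
\]
For bounded $\psi$ and $0<s<t$, Fubini's theorem gives
\[
\Pt_t\psi(x)-\Pt_s\psi(x)=\frac12\int_s^t\!\int_M\psi\,\Delta\p_r(x,\cdot)\dd\m\dd r .
\]
If $\psi$ is also Lipschitz, the inner integral equals $-\int_M\langle\nabla\psi,\nabla\p_r(x,\cdot)\rangle\dd\m$ by Gaffney's theorem. Both claims follow after dividing by $t-s$ and letting $s\uparrow t$.
\end{proof}

\subsection{Exit times and entropy}

\begin{proof}[Proof of \textnormal{(iii)} in Theorem \ref{T:Main}]
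Let $\psi:=\min\{\mathsf d(x,\cdot),r\}$ and $v:=\Pt_t\psi$, and assume first that $\Lambda t\le2$. By (ii) and the heat equation, $|\Delta v|\le C/\sqrt t$ and $|v-\psi|\le C\sqrt t$. It\^o's formula for $v$, stopped at $\sigma:=\min\{\tau_r^x,t\}$, yields
\begin{equation}\label{Exit}
r\,\PP[\tau^x_r\le t]\le\EE\big[\psi(X^x_\sigma)\big]\le2\,\|v-\psi\|_{L^\infty}+\frac t2\,\|\Delta v\|_{L^\infty}\le C\sqrt t .
\end{equation}

We improve this by the usual chaining argument, cf.~\cite{BB}. Let $\theta>0$ with $\theta\ge\Lambda$. By \eqref{Exit} for $t=2/\theta$, there is $C_1=C_1(n,\alpha,\gamma)$ such that $R:=C_1/\sqrt\theta$ satisfies
\[
\EE\big[\e^{-\theta\tau_R^y}\big]\le\PP[\tau^y_R\le2/\theta]+\e^{-2}\le\tfrac15+\e^{-2}\le\e^{-1}\quad\text{for every }y\in M .
\]
To leave $\Ball_r(x)$, a path must complete $\lfloor r/R\rfloor$ successive displacements of length $R$. By the strong Markov property, for all $r,t>0$,
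\[
\PP[\tau_r^x\le t]\le\e^{\theta t}\,\EE\big[\e^{-\theta\tau_r^x}\big]\le\exp\big(1+\theta t-r\sqrt\theta/C_1\big).
\]
The choice $\theta:=\Lambda+r^2/(2C_1t)^2$ gives the asserted estimate.

If $\psi\in C_{\rm c}(M)$ and $x$ has distance $r>0$ from the support of $\psi$, then $|\Pt_t\psi(x)|\le\|\psi\|_{L^\infty}\PP[\tau^x_r\le t]$. This tends to $0$ as $x\to\infty$, and the Feller property follows by density.
\end{proof}

\begin{proof}[Proof of \textnormal{(iv)} in Theorem \ref{T:Main}]
For a bounded probability density $u$, put $H(u):=-\int_Mu\log u\dd\m\in(-\infty,\infty]$. Let $u_t$ be either $\p_t(x,\cdot)$ for $t>0$, or $\Pt_t(\phi^4)$ for $t\ge0$ as in Section \ref{S:SC}. The function $\Psi_\eps(a):=(a+\eps)\log(1+a/\eps)-a$ satisfies $\Psi_\eps(0)=\Psi_\eps'(0)=0$ and $\Psi_\eps''(a)=1/(a+\eps)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int_M\Psi_\eps(u_t)\dd\m=-\frac12\int_M\frac{|\nabla u_t|^2}{u_t+\eps}\dd\m .
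\]
As $\eps\downarrow0$, the expression $\Psi_\eps(a)+(1+\log\eps)\,a$ decreases to $a\log a$. Conservation of mass and monotone convergence give
\begin{equation}\label{deB}
H(u_t)=H(u_s)+\frac12\int_s^t\!\int_M\frac{|\nabla u_r|^2}{u_r}\dd\m\dd r .
\end{equation}

By \eqref{LocBd} and \eqref{deB} with $s=0$, the entropy of $\Pt_t(\phi^4)$ is finite for all $t$. By \eqref{Dom}, $\p_t(x,\cdot)$ is thus dominated by an integrable function $v$ with $v\log v\in L^1(M)$. The map $a\mapsto-a\log a$ is increasing on $[0,1/\e]$ and bounded above, and $\{v>1/\e\}$ has finite measure. Hence $H_t(x)<\infty$. Now \eqref{deB} and (i) give the bound on $H_t(x)-H_s(x)$. Lastly, $\p_{2t}(x,x)=\|\p_t(x,\cdot)\|^2\ge\e^{-H_t(x)}$ by Jensen's inequality.
\end{proof}

\section{Proof of Theorem \ref{T:Cheng} and Theorem \ref{T:Gap}}

\subsection{The bottom of the spectrum}

\begin{proof}[Proof of \textnormal{(i)} in Theorem \ref{T:Cheng}]
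We use \eqref{Def} with $u=\p_t(x,\cdot)$. Letting $\eps\downarrow0$ in $\lambda_0\|f-\sqrt\eps\|^2\le\|\nabla f\|^2$ gives $4\lambda_0\le I_t(x)$. By Theorem \ref{T:Main}, $\|z\|\to0$ and $\|q\|$ stays bounded as $t\to\infty$, uniformly in $x$ and $\eps$. Thus \eqref{Key2} reads $\delta\|q\|^2\le K^+\|q\|+o(1)$, and \eqref{Interp} yields $\|\nabla f\|^2\le K^+/\delta+o(1)$. It remains to let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of \textnormal{(ii)} in Theorem \ref{T:Cheng}]
\textbf{Step 1.} \textit{The remainder vanishes asymptotically.} The Ricci curvature of $M$ is bounded, so $\IB(0,0,K_0,0)$ holds for some $K_0$, and Theorem \ref{T:Main} is available. Fix $x\in M$, and let $u_t:=\p_t(x,\cdot)$. We now use \eqref{Def} with $\eps=0$. Then $q,z\in L^2(M)$, and as $t\to\infty$ we have $\|z\|\to0$ while $\|q\|$ stays bounded. By dominated convergence and Fatou's lemma, \eqref{Key} persists for $\eps=0$, with the given parameters $\alpha$, $\gamma$ and $K$. Since
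\[
\lambda_0\le\|\nabla f\|^2=(q,f)\le\|q\|,
\]
we have $K\|\nabla f\|^2\le\delta\lambda_0\|\nabla f\|^2\le\delta\|q\|^2$. Hence $\|E\|\to0$. A direct computation shows $2E=f\,\mathcal E(\log u_t)$, where
\[
\mathcal E(\ell):=\Hess\ell+\frac1{n-1}\,\big(|\nabla\ell|^2\,g-\nabla\ell\otimes\nabla\ell\big).
\]

\textbf{Step 2.} \textit{Choice of base points.} Consider the probability measures $\mu_t:=u_t\,\m$. With respect to $\mu_t$, the function $|\nabla\log u_t|^2$ has mean at least $4\lambda_0$ and, for $t\ge1$, bounded second moment. So $\mu_t[|\nabla\log u_t|^2\ge2\lambda_0]$ is bounded away from $0$. Next, by (i) in Theorem \ref{T:Main},
\[
\mu_t[u_{t+2}>2u_t]\le\|u_{t+2}-u_t\|_{L^1}\to0 .
\]
Finally, given $R>0$, let
\[
G_{t,R}(y):=\frac1{u_t(y)}\int_{\Ball_R(y)}u_t\,|\mathcal E(\log u_t)|^2\dd\m .
\]
Fubini's theorem gives $\int_MG_{t,R}\dd\mu_t\le4\,\|E\|^2\sup_y\m[\Ball_R(y)]\to0$. Consequently there are $t_j\to\infty$ and $y_j\in M$ with
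\[
|\nabla\log u_{t_j}|^2(y_j)\ge2\lambda_0,\qquad u_{t_j+2}(y_j)\le2\,u_{t_j}(y_j),\qquad G_{t_j,j}(y_j)\le1/j .
\]

\textbf{Step 3.} \textit{Passage to the limit.} Passing to a subsequence, we choose deck transformations $\sigma_j$ such that $\sigma_j^{-1}(y_j)$ converges to a point $y$. The functions $v_j(s,\cdot):=u_{t_j+s}\circ\sigma_j/u_{t_j}(y_j)$ are positive solutions of the heat equation with $v_j(2,\sigma_j^{-1}(y_j))\le2$. By the local parabolic Harnack inequality, they are uniformly bounded on compact subsets of $[-1,1]\times M$. A subsequence converges smoothly on compact subsets of $(-1,1)\times M$ to a nonnegative solution $v$ with $v(0,y)=1$. By the strong maximum principle, $v(0,\cdot)>0$. The function $\ell:=\log v(0,\cdot)$ satisfies $\mathcal E(\ell)=0$ on $M$ and $\nabla\ell(y)\neq0$.

It follows that $\Hess\ell(\nabla\ell,\cdot)=0$. Thus $|\nabla\ell|$ is a positive constant, say $(n-1)\kappa$. The function $r:=-\ell/((n-1)\kappa)$ obeys $|\nabla r|=1$ and $\Hess r=\kappa\,(g-\nabla r\otimes\nabla r)$. Its gradient flow identifies $M$ with $\R\times N$, where $N:=\{r=0\}$ and $g=\mathrm dr^2+\e^{2\kappa r}g_N$. Planes tangent to $N$ have sectional curvature $\e^{-2\kappa r}\sec_N-\kappa^2$. The curvature of $M$ stays bounded as $r\to-\infty$, so $N$ is flat. Hence $M$ has constant curvature $-\kappa^2$.
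\end{proof}

\subsection{From a spectral gap to compactness}

\begin{proof}[Proof of Theorem \ref{T:Gap}]
Put $T:=C_0/\lambda$, so that $\Lambda T\le1$.

\textbf{Step 1.} \textit{The diameter bound.} By Theorem \ref{T:Main}, $f:=\p_T(x,\cdot)^{1/2}$ satisfies $\|f\|=1$ and $\|\nabla f\|^2\le C/T$. We fix $C_0$ so large that $C/T\le\lambda/32$. Then $f$ has squared distance at most $1/32$ from the kernel of $\Delta$, which consists of constants. Hence $\m[M]<\infty$. Let $\mu:=\m/\m[M]$ and $\bar\p_t:=\m[M]\,\p_t$. We have shown $(\int_M\bar\p_T(x,\cdot)^{1/2}\dd\mu)^2\ge31/32$, and so $\int_M(\bar\p_T(x,\cdot)^{1/2}-1)^2\dd\mu\le1/16$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Mix}
\int_M\big(\bar\p_T(x,\cdot)-1\big)^+\dd\mu=\frac12\int_M|\bar\p_T(x,\cdot)-1|\dd\mu\le\frac14\quad\text{for every }x\in M .
\end{equation}
By (iii) in Theorem \ref{T:Main}, there is $C_2=C_2(n,\alpha,\gamma)\ge1$ with
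\begin{equation}\label{Mass}
\int_{\Ball_{C_2\sqrt t}(x)}\bar\p_t(x,\cdot)\dd\mu\ge\frac45\quad\text{for every }x\in M,\ t\in(0,T] .
\end{equation}
By \eqref{Mix} and \eqref{Mass}, every ball of radius $C_2\sqrt T$ has $\mu$-measure larger than $1/2$. Any two such balls meet, so $\diam M\le2C_2\sqrt T$, and $M$ is compact.

\textbf{Step 2.} \textit{An entropy bound.} Let $\Phi(a):=a\log(1+a)$ and $D_t:=\int_M\Phi(\bar\p_t(x,\cdot))\dd\mu$. Since $0\le\Phi(a)-a\log a\le1$, part (iv) of Theorem \ref{T:Main} gives
\begin{equation}\label{Dt}
D_t\le D_{2T}+C\,\big(1+\log(T/t)\big)\quad\text{for every }t\in(0,T].
\end{equation}
Let $S$ be the integral operator with respect to $\mu$ with the symmetric kernel $(\bar\p_T-1)^+$, and let $u:=\bar\p_T(x,\cdot)$. Then $S1\le1/4$ by \eqref{Mix}, and $\bar\p_{2T}(x,\cdot)\le1+Su$ by the semigroup property. The function $\Phi$ is increasing and convex with $\Phi(0)=0$, so Jensen's inequality yields
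\[
\Phi(1+Su)\le\tfrac12\,\Phi(2)+\tfrac12\,\Phi(2Su)\le\log3+S\,\Phi(u).
\]
Integrating, we get $D_{2T}\le\log3+D_T/4$. Together with \eqref{Dt} for $t=T$, this shows $D_{2T}\le C$. Hence $D_t\le C\,(1+\log(T/t))$.

\textbf{Step 3.} \textit{Conclusion.} By Step 2, we can choose $\nu>2$ and $C$ such that $a_t:=C\,(T/t)^{\nu/2}$ satisfies $\log(1+a_t)\ge4D_t$. Then
\begin{equation}\label{UI}
\int_{\{\bar\p_t(x,\cdot)>a_t\}}\bar\p_t(x,\cdot)\dd\mu\le\frac14\quad\text{for every }x\in M,\ t\in(0,T].
\end{equation}
With \eqref{Mass} we get $a_t\,\mu[\Ball_{C_2\sqrt t}(x)]\ge1/2$, which is the volume bound.

In this paragraph, norms refer to $\mu$. We split the kernel $\bar\p_t$ according to whether its value exceeds $a_t$. By \eqref{UI}, symmetry and Schur's test, the large part has norm at most $1/4$ on $L^2$. For nonzero $\phi\in W^{1,2}(M)$, the spectral theorem thus gives
\[
\|\phi\|^2\le(\phi,\Pt_t\phi)+\frac t2\,\|\nabla\phi\|^2\le\frac14\,\|\phi\|^2+a_t\,\|\phi\|_{L^1}^2+\frac t2\,\|\nabla\phi\|^2 .
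\]
Taking $t:=\min\{T,\|\phi\|^2/\|\nabla\phi\|^2\}$, we arrive at the Nash inequality
\[
\|\phi\|^{2+4/\nu}\le C\,\big(T\,\|\nabla\phi\|^2+\|\phi\|^2\big)\,\|\phi\|_{L^1}^{4/\nu}.
\]
By \cite[Theorem 2.1]{CKS}, it implies $\bar\p_t\le C\,(T/t)^{\nu/2}$ for $t\le T$. Taking the trace at $t=1/\lambda_j$ gives $j\,\e^{-1/2}\le C\,(\lambda_j/\lambda)^{\nu/2}$.

Lastly, if $K<0$ and $L=0$, then $\Lambda=0$. By \eqref{H1} and density, $|K|\,\|\nabla f\|^2\le C\,\|\Delta f\|^2$ on $D(\Delta)$. Hence $-\Delta$ has no spectrum in $(0,|K|/C)$.
\end{proof}

\appendix

\section{Examples}

\begin{example}[Explosion beyond the threshold]\label{E:Sharp}
Let $\alpha+\gamma>4/(n-1)$. For small $\eta>0$ let $b(r):=1+\eta^2r^2$, so that $|b'|\le\eta\,b^2$. Consider the complete manifold
\[
M:=\R\times\mathbb T^{n-1},\qquad g:=\mathrm dr^2+\e^{2\int_0^rb(s)\dd s}\,g_{\mathbb T^{n-1}},
\]
where the torus is flat. Put $W:=(n-1)\,b/2$. Then $\Delta r=2W$ and $|W'|\le2\eta W^2$. The eigenvalues of the Ricci tensor are $-(n-1)(b'+b^2)$ and $-b'-(n-1)b^2$, whence
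\[
\Ric\ge k:=-\frac{4\,(1+\eta)}{n-1}\,W^2 .
\]

Expanding $\|\nabla\phi+\phi\,W\nabla r\|^2\ge0$ gives the Hardy inequality
\begin{equation}\label{Hardy}
\|\nabla\phi\|^2\ge\int_M(W'+W^2)\,\phi^2\dd\m\ge(1-2\eta)\,\|W\phi\|^2 .
\end{equation}
Let $f\in C_{\rm c}^\infty(M)$. From \eqref{Hardy} for $\phi=Wf$ we get $\|W^2f\|\le(1+O(\eta))\,\|W\nabla f\|$. Integration by parts gives
\[
\|W\nabla f\|^2\le\|W^2f\|\,\big(\|\Delta f\|+4\eta\,\|W\nabla f\|\big).
\]
Hence $\|W\nabla f\|\le(1+O(\eta))\,\|\Delta f\|$. Using also \eqref{Hardy} for $\phi=|\nabla f|$, we obtain
\[
\int_M\Ric(\nabla f,\nabla f)\dd\m+\alpha\,\|\Delta f\|^2+\gamma\,\big\|\nabla|\nabla f|\big\|^2\ge\Big(\alpha+\gamma-\frac4{n-1}-O(\eta)\Big)\|W\nabla f\|^2 .
\]
Since $W\ge1/2$, for small $\eta$ inequality \eqref{IB} holds with $L=0$ and some $K<0$. If $\gamma>4/(n-1)$, then \eqref{Hardy} even gives \eqref{Spec} with $K=0$. This includes $\gamma=1$ for $n\ge6$.

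The function $\vartheta(r):=\int_{-\infty}^rW(s)^{-1}\dd s$ is bounded, and
\[
\tfrac12\,\Delta\vartheta=1-\frac{W'}{2W^2}\ge1-\eta .
\]
By It\^o's formula, the mean lifetime of $X^x$ is at most $\sup\vartheta/(1-\eta)$, for every $x$. So $M$ is not stochastically complete. The process $r(X^x)$ has the positive drift $W$, so it explodes to $+\infty$. From every point of $\{r<0\}$, Brownian motion therefore hits the compact set $\{r=0\}$ within a uniformly bounded mean time. On a Feller manifold, the probability of hitting a fixed compact set before a fixed time tends to $0$ as $x\to\infty$ \cite{Az}. Hence $M$ is not Feller.
\end{example}

\begin{example}[Bounded harmonic functions below the threshold]\label{E:Harm}
Let $n\ge8$ and $a>1$. Equip $\R^n$ with the smooth complete metric
\[
\mathrm dr^2+\psi(r)^2\,g_{\mathbb S^{n-1}},\qquad\psi(r):=r\,(1+r^2)^{(a-1)/2}.
\]
We have $1\le r\psi'/\psi\le a$ and $0\le r^2\psi''/\psi\le(a-1)(a+1/2)$. The eigenvalues of the Ricci tensor are $-(n-1)\psi''/\psi$ and $-\psi''/\psi-(n-2)(\psi'^2-1)/\psi^2$. Hence $\Ric\ge-(n-2+o(1))/r^2$ as $a\downarrow1$, and $\Delta r^{-2}\le-2(n-4)\,r^{-4}$.

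For nonzero $f\in C_{\rm c}^\infty(M)$, put $U:=\|\nabla f/r\|$ and $V:=\|f/r^2\|$. Integration by parts gives
\[
(n-4)\,V^2\le-\frac12\int_Mf^2\,\Delta r^{-2}\dd\m\le2\,UV,\qquad U^2+(n-4)\,V^2\le V\,\|\Delta f\| .
\]
Thus $s:=U/V\ge(n-4)/2\ge\sqrt{n-4}$, and
\[
\|\Delta f\|\ge\Big(s+\frac{n-4}s\Big)\,U\ge\frac n2\,U .
\]
This is the Hardy--Rellich inequality with its Euclidean constant, cf.~\cite{TZ}. It follows that $\IB(\alpha,0,0,0)$ holds with $\alpha=4\,(n-2+o(1))/n^2$, which is smaller than $4/(n-1)$ if $a$ is close to $1$.

On the other hand, $\int_1^\infty\psi(r)^{n-3}\int_r^\infty\psi(s)^{1-n}\dd s\dd r<\infty$, since the outer integrand is of order $r^{1-2a}$. By March's criterion \cite{March}, this is equivalent to the existence of nonconstant bounded harmonic functions. So no scale invariant Harnack inequality holds on this manifold, although Theorem \ref{T:Main} applies with $\Lambda=0$.
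\end{example}

\end{document}
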